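# Gap-filling for Landau Hamiltonians on arbitrary domains of the Euclidean and hyperbolic planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the open subsets of the Euclidean or hyperbolic plane on which the gaps between Landau levels are forced to close. The set must contain arbitrarily large balls, and its complement must contain connected sets of arbitrarily large diameter. We also bound the rate at which the gaps close, optimally except near the hyperbolic continuum. Finally, if the complement has an unbounded component, a logarithmically widening channel produces absolutely continuous edge spectrum, and the order of this growth condition is sharp.

## Introduction

Throughout, $X$ stands for the Euclidean plane $\mathbb E$ or the hyperbolic plane $\mathbb H$ of curvature $-1$. Choose a real one-form $A_\theta$ whose differential is $\theta$ times the area form, put $\nabla=d-iA_\theta$, and consider the Landau Hamiltonian $H_\theta=\nabla^*\nabla$.

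On $\mathbb E$, its spectrum consists of the Landau levels $(2m+1)|\theta|$, $m\ge0$. On $\mathbb H$, it consists of the Landau levels $(2m+1)|\theta|-m(m+1)$, $0\le m<|\theta|-\frac12$, and the half-line $[\frac14+\theta^2,\infty)$ [CH]. Complex conjugation reverses $\theta$, so we cover all cases with gaps by assuming $\theta>0$ on $\mathbb E$ and $\theta>\frac12$ on $\mathbb H$. Let $G_n$ be the open gap directly above the $n$ lowest Landau levels, and $P_n$ the projection onto these levels.

Ludewig and Thiang [LT1] proved that every gap is filled when $H_\theta$ is restricted to a half-plane, or to an "imperfect" half-plane whose boundary stays close to a geodesic. We consider an arbitrary non-empty open set $U\subsetneq X$, and put
$$w(x)=\operatorname{dist}(x,X\setminus U),\qquad R(U)=\sup w,$$
$$D(U)=\sup\{\operatorname{diam}K: K\subset X\setminus U\text{ compact and connected}\}.$$
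If $X\setminus U$ has an unbounded component, then $D(U)=\infty$. This is the case for every simply connected $U$.

We write $H_{\theta,U}$ for the Dirichlet or Neumann realisation of $\nabla^*\nabla+V$ on $L^2(U)$, defined by its quadratic form. Here $V$ is any *boundary potential*, that is, a bounded real function vanishing on $\{w>\rho\}$ for some $\rho$. The Dirichlet case requires no regularity. In the Neumann case we assume that each bounded part of $U$ is covered by finitely many bounded Lipschitz domains contained in $U$, which allows slits.

**Theorem 1.** *If $R(U)=D(U)=\infty$, then $[\theta,\infty)\subset\operatorname{spec}(H_{\theta,U})$. If $U$ is simply connected, then the Dirichlet operator with $V=0$ has spectrum $[\theta,\infty)$ if and only if $R(U)=\infty$.*

Thus removing a single ray from the plane closes all the gaps, and so does removing slits of unbounded length. The hypothesis is exact for all open sets: Theorem 4 in §2.3 shows that $R(U)=D(U)=\infty$ holds if and only if every local realisation of $H_\theta$ on $U$ is gapless.

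For the next two results, let $I\subset G_n$ be a compact interval of positive length, and set
$$\alpha=2,\quad \kappa_I=\theta/4\quad\text{on }\mathbb E,\qquad\qquad \alpha=1,\quad \kappa_I=\sqrt{\tfrac14+\theta^2-\max I}\quad\text{on }\mathbb H.$$

**Theorem 2.** *Let $\varepsilon(R)=1/R$ on $\mathbb E$. On $\mathbb H$, let $\varepsilon(R)=e^{-\beta R}$, where $0<\beta\le1$ and $\beta<2\kappa_I$. There are constants $C,r_0$, depending only on $X,\theta,I,\beta,\rho,\|V\|_\infty$, with the following property. If $U$ contains a ball of radius $R\ge r_0$ and $X\setminus U$ contains a compact connected set of diameter $D\ge r_0$, then*
$$\operatorname{dist}\big(E,\operatorname{spec}(H_{\theta,U})\big)\le C\big(\varepsilon(R)+1/D\big)\qquad\text{for all }E\in I.$$

On $\mathbb H$ one may take $\beta=1$ whenever $\max I<\theta^2$. The rates $1/R$, $e^{-R}$ and $1/D$ are optimal (Proposition 3.1).

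**Theorem 3.** (a) *Suppose that $X\setminus U$ has an unbounded component, and that there is a simple smooth unit-speed curve $\gamma:[0,\infty)\to U$ with*
$$\int_0^\infty \exp\big(-\kappa\, w(\gamma(t))^\alpha\big)\,dt<\infty\qquad\text{for some }0<\kappa<\kappa_I .$$
*Then $H_{\theta,U}$ has absolutely continuous spectrum of multiplicity at least $n$ almost everywhere in $I$.*

(b) *If $X\setminus U$ has an unbounded component and $U$ contains a half-plane, then $[\theta,\infty)\subset\operatorname{spec}_{\rm ac}(H_{\theta,U})$.*

(c) *The hypothesis on $\gamma$ in (a) holds if $w(\gamma(t))\ge C(\log t)^{1/\alpha}$ for large $t$, with $C$ large enough. The constant cannot be taken arbitrarily small. For each $I\subset G_1$ there is a simply connected $U$ containing such a curve with some $C>0$, and a boundary potential, for which the Dirichlet operator has no absolutely continuous spectrum inside $I$.*

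An imperfect half-plane in the sense of [LT1] contains a half-plane, and so does its complement. For these domains, part (b) upgrades the theorem of [LT1] from spectrum to absolutely continuous spectrum.

The closest later results concern general topological insulators on $\mathbb Z^2$. Drouot and Zhu [DZ] proved gap-filling when both a region and its complement contain arbitrarily large balls, with the rate $(\log R)/R$. Drouot, Shapiro and Zhu [DSZ], following Bols and Werner [BW], obtained absolutely continuous spectrum when both contain parabolic regions, and asked what happens with large balls alone. We treat only Landau Hamiltonians. For them, the complement may be a curve, the logarithm in the rate disappears, and parabolas are replaced by channels of the critical width.

Other Euclidean domains are studied in [DP, FGW, LT2]. Martinian and Stoiber [MS] prove an index-theoretic bulk-edge correspondence for curved boundaries, and Becker and Yang [BY] obtain the multiplicity bound for Euclidean half-planes even in a mobility gap.

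Our proofs use the flux-insertion index of [ASS2, BES]. As in [DZ], a spectral gap allows this index to be computed inside one large ball, where it takes its bulk value. The new point is that a long connected obstacle, however thin, lets the flux phase unwind slowly within $U$, so the index must also vanish.

**Outline.** In §1 we introduce local realisations and compare them with $H_\theta$. In §2 we compute the index in two ways and prove Theorem 1 and its general form. The rate is treated in §3, and the absolutely continuous spectrum in §4.

## 1. Local realisations of the Landau Hamiltonian

Bounded operators on $L^2(U)$ are extended by zero to $L^2(X)$. The $H^1$ norm is defined using $\nabla$. Orientation-preserving isometries lift to unitaries preserving $\nabla$ (magnetic translations), so bulk estimates do not depend on a base point. Given a base point $o$, let $\zeta_r$ be a $1/r$-Lipschitz cutoff equal to $1$ on $B_r(o)$ and $0$ outside $B_{2r}(o)$.

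We repeatedly use the following inequality [BDM]. If $A,B$ are self-adjoint with spectra at distance at least $\delta$, and $Y$ is bounded and maps $\operatorname{dom}B$ into $\operatorname{dom}A$, then
$$\|Y\|\le C\delta^{-1}\|AY-YB\|.\tag{1}$$

### 1.1 Locality conditions

Let $\operatorname{Lip}_U(f)$ be the least $L$ such that $|f(x)-f(y)|\le L\operatorname{diam}(c)$ for every path $c$ *in $U$* from $x$ to $y$. Then $\|df\|_{L^\infty(U)}\le\operatorname{Lip}_U(f)\le\operatorname{Lip}_X(f)$. A function with small $\operatorname{Lip}_U$ may jump across a slit.

A self-adjoint operator $H$ on $L^2(U)$ is a *local realisation* if there are $M,\rho\ge0$ such that $H\ge-M$ and the following hold, with $T=(H+M+1)^{-1}$.

- **(L1)** $H$ extends the restriction of $H_\theta$ to $C_c^\infty(\{w>\rho\})$.
- **(L2)** $\|[T,f]\|\le M\operatorname{Lip}_U(f)$ for all bounded $f$.
- **(L3)** $1_BT$ is compact for every ball $B$.

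The operator $H=H_{\theta,U}$ is a local realisation. Indeed, (L1) is clear and (L3) is Rellich's theorem. If $f$ is bounded and locally Lipschitz on $U$ with $df$ bounded, then $f$ preserves the domain of the form $q$ of $H$, and
$$q(\psi,f\psi')-q(\bar f\psi,\psi')=\langle\nabla\psi,\psi'df\rangle-\langle\psi\,d\bar f,\nabla\psi'\rangle.\tag{2}$$
Hence
$$[f,T]=(\nabla T)^*\,df\,T-(d\bar f\,T)^*\,\nabla T.\tag{3}$$
This gives (L2), even with $\|df\|_{L^\infty(U)}$ in place of $\operatorname{Lip}_U(f)$.

For a real Lipschitz cutoff $\eta$ and $\psi\in\operatorname{dom}H_{\theta,U}$, we also have $q(\eta\psi,\eta\psi)=\operatorname{Re}\langle\eta H\psi,\eta\psi\rangle+\|\psi\,d\eta\|^2$. Therefore
$$\|\eta\psi\|_{H^1}\le C\big(\|1_{\operatorname{supp}\eta}\psi\|+\|1_{\operatorname{supp}\eta}H\psi\|\big),\tag{4}$$
where $C$ depends only on bounds for $\eta$, $d\eta$ and $V$.

**Lemma 1.1.** *Let $H$ be a local realisation and $\varphi\in C_0(\mathbb R)$.*

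(a) *$1_B\varphi(H)$ is compact for every ball $B$. Moreover $\|[\varphi(H),f]\|\to0$ as $\operatorname{Lip}_U(f)\to0$ with $|f|\le1$. For $H_{\theta,U}$ it suffices that $\|df\|_{L^\infty(U)}\to0$.*

(b) *$\|1_{\{w\ge r\}}(\varphi(H)-\varphi(H_\theta))\|\to0$ as $r\to\infty$.*

*The convergence is uniform over all $U$ and $H$ with given $M,\rho$.*

*Proof.* Part (a) follows by approximating $\varphi(H)$ by polynomials in $T$ without constant term.

For (b), mollify a function of $w$ to obtain a smooth cutoff $\eta$, supported in $\{w>\rho+1\}$, with $\eta=1$ on $\{w\ge r\}$ and $|d\eta|+|\Delta\eta|\le C/r$. By (L1), $H$ acts as $H_\theta$ on $\{w>\rho\}$ in the sense of distributions. Put $T_\theta=(H_\theta+M+1)^{-1}$. Since $C_c^\infty(X)$ is a core for $H_\theta$,
$$\eta T-T_\theta\eta=T_\theta[H_\theta,\eta]T.$$
The right side has norm $O(1/r)$. Polynomial approximation gives $\|\eta\varphi(H)-\varphi(H_\theta)\eta\|\to0$, and $\|[\varphi(H_\theta),\eta]\|\to0$ by (a). □

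### 1.2 Decay of edge states

**Lemma 1.2.** *Let $H=H_{\theta,U}$, $F=1_I(H)$ and $0<\kappa<\kappa_I$. Then, with $C$ independent of $U$,*
$$\|1_{\{w\ge r\}}F\|+\|1_{\{w\ge r\}}\nabla F\|\le Ce^{-\kappa r^\alpha}\qquad(r\ge0).$$

*Proof.* Choose a smooth $\eta$ with bounded first and second derivatives, supported in $\{w>\rho\}$ and equal to $1$ on $\{w\ge\rho+2\}$. Let $h$ be the restriction of $H$ to $\operatorname{ran}F$. The operator $Z=H_\theta\eta F-\eta Fh=[H_\theta,\eta]F$ is bounded, and its range is supported in $\{w\le\rho+2\}$. For a contour closely surrounding $I$,
$$\eta F=\frac1{2\pi i}\oint(H_\theta-z)^{-1}Z(z-h)^{-1}\,dz.$$

The kernel of $(H_\theta-z)^{-1}$ is known explicitly [DMM, Fay]. At distance $t$, its modulus is
$$\tfrac1{4\pi}\big|\Gamma(a)\Psi(a,1;\theta t^2/2)\big|e^{-\theta t^2/4}\ \text{ on }\mathbb E,\qquad \Big|\tfrac{\Gamma(s+\theta)\Gamma(s-\theta)}{4\pi\Gamma(2s)}\,\sigma^{-s}\,{}_2F_1(s+\theta,s-\theta;2s;\sigma^{-1})\Big|\ \text{ on }\mathbb H.$$
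Here $\Psi$ is Tricomi's function, $a=\frac12-\frac z{2\theta}$, $\sigma=\cosh^2(t/2)$ and $s=\frac12+(\frac14+\theta^2-z)^{1/2}$. Fix $\kappa'\in(\kappa,\kappa_I)$. For $t\ge1$ and a contour close enough to $I$, the kernel is bounded by $Ce^{-\kappa't^2}$ on $\mathbb E$ and by $Ce^{-(1/2+\kappa')t}$ on $\mathbb H$.

Now apply Schur's test to the part of the kernel with $t\ge r-\rho-2$. On $\mathbb E$, use the weight $1$. On $\mathbb H$, use the weight $y^{1/2}$ in the upper half-plane. Its mean over a circle of radius $t$ is at most $C(1+t)e^{-t/2}$ times its value at the centre. In both cases the norm is $O(e^{-\kappa r^\alpha})$.

This bounds $1_{\{w\ge r\}}F$. The gradient bound follows from (4), using a slightly larger $\kappa$ in the first bound. □

## 2. The flux index and gap-filling

### 2.1 The index of a local projection

Call a projection $Q$ on $L^2(U)$ *local* if $1_BQ$ is compact for every ball $B$, and $\|[Q,f]\|\le C_Q\operatorname{Lip}_U(f)$ for all bounded $f$.

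Suppose $H$ is a local realisation, $E\in I$, and $\operatorname{dist}(E,\operatorname{spec}H)\ge\delta$ with $0<\delta\le1$. Then
$$Q=1_{(-\infty,E)}(H)\ \text{ is local, with }\ C_Q\le C/\delta.\tag{5}$$
To see this, apply (1) and (L2) to the two off-diagonal blocks of $f$, with $A,B$ the restrictions of $T$ to $\operatorname{ran}Q$ and its complement in $L^2(U)$. In particular, $P_n$ is local on $L^2(X)$.

A *phase* is a bounded function $f$ on $X$ which, outside a compact set, is unimodular and locally Lipschitz, with $df\to0$ at infinity. Its degree is its winding number on large circles. The basic example is $u_o=e^{i\phi}$, in geodesic polar coordinates $(r,\phi)$ about $o$. It satisfies $|du_o|=1/r$ on $\mathbb E$ and $|du_o|=1/\sinh r$ on $\mathbb H$.

For a phase $f$ and a local $Q$, the commutator $[Q,f]$ is compact, because $[Q,\zeta_rf]$ is compact and $\operatorname{Lip}_X((1-\zeta_r)f)\to0$. So $QfQ$ is Fredholm on $\operatorname{ran}Q$. Its index is additive under products of phases, and is unaffected by changing $f$ on a compact set.

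For $f$ unimodular on $X$, put $\Delta=Q-fQf^*=[Q,f]f^*$. By [ASS1], the eigenvalues of $\Delta$ in $(-1,1)$ are symmetric about $0$, counted with multiplicity. Moreover, up to a universal sign, $\operatorname{Ind}(QfQ)$ equals $\dim\ker(\Delta-1)-\dim\ker(\Delta+1)$. Consequently, for any $a\in(0,1)$ and up to the same sign,
$$\operatorname{Ind}(QfQ)=\operatorname{rank}1_{(a,\infty)}(\Delta)-\operatorname{rank}1_{(-\infty,-a)}(\Delta).\tag{6}$$
Choosing $\pm a\notin\operatorname{spec}\Delta$, we see that the index is locally constant as a function of $\Delta$ in operator norm.

**Lemma 2.1.** *For each local $Q$ there is an integer $\nu(Q)$ such that $\operatorname{Ind}(QfQ)=\nu(Q)\deg f$ for every phase $f$.*

*Proof.* By additivity, it suffices to show that the index vanishes when $\deg f=0$. Then $f=e^{ig}$ outside a compact set, where $g$ is real and Lipschitz on $X$, possibly unbounded, and $dg\to0$. We have
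$$\|e^{isg}Qe^{-isg}-e^{itg}Qe^{-itg}\|\le C_Q|s-t|\operatorname{Lip}_X(g).$$
By (6), the index of $Qe^{isg}Q$ is independent of $s$, and it vanishes at $s=0$. □

A related degree formula on $\mathbb R^d$ appears in [MS].

**Lemma 2.2.** *We have $|\nu(P_n)|=n$. There is $\epsilon_0=\epsilon_0(X,\theta,n)>0$ such that $\nu(Q)=\nu(P_n)$ whenever $Q$ is local and $\|[Q,u_o]-[P_n,u_o]\|<\epsilon_0$ for some $o$.*

*Proof.* The function $u_o$ commutes modulo compact operators with the Roe algebra $C^*(X)$. Hence $p\mapsto\operatorname{Ind}(pu_op)$ defines a homomorphism $K_0(C^*(X))\to\mathbb Z$. By [LT1, Theorem 3 and its proof], all Landau projections of $H_\theta$ have the same class in this group.

In the symmetric gauge and a suitable complex coordinate $z$ centred at $o$, the lowest Landau eigenspace has the orthogonal basis $z^j\varrho(|z|)$, $j\ge0$, for a positive function $\varrho$. The compression of $z/|z|$ is a weighted shift with positive weights, so its index is $-1$. This proves the first claim. The second follows from (6), and $\epsilon_0$ is independent of $o$ by magnetic translations. □

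**Lemma 2.3.** *Let $H$ be a local realisation, $\varphi\in C_0(\mathbb R)$ and $B_R(o)\subset U$. Then $\|[\varphi(H),u_o]-[\varphi(H_\theta),u_o]\|\to0$ as $R\to\infty$, uniformly for given $M,\rho$.*

*Proof.* Write $u_o=\zeta_{R/4}u_o+(1-\zeta_{R/4})u_o$. The first term is supported in $\{w\ge R/2\}$, so Lemma 1.1(b) applies to it. The second has Lipschitz constant $O(1/R)$, so Lemma 1.1(a) applies to both of its commutators. □

### 2.2 Unwinding the flux around an obstacle

**Proposition 2.4.** *Let $Q$ be a local projection on $L^2(U)$. If $X\setminus U$ contains a compact connected set $K$ of diameter $D>4\pi C_Q$, then $\nu(Q)=0$.*

*Proof.* Take $a,b\in K$ at distance $D$. Let $\ell:X\to\mathbb R$ be the nearest-point projection onto the geodesic through them, parametrised by arclength with $\ell(a)=0$ and $\ell(b)=D$. The map $\ell$ is $1$-Lipschitz, so $K$ lies in the strip $\Sigma=\{0\le\ell\le D\}$. Since $K$ is connected and meets both sides of $\Sigma$, it separates the two ends of $\Sigma$.

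Let $\Sigma_+$ be the component of $\Sigma\setminus K$ containing the upper end. Put $t=\min(1,\max(0,\ell/D))$, and define
$$v=e^{i\pi t}\ \text{ on }\Sigma_+,\qquad v=e^{-i\pi t}\ \text{ on the rest of }X\setminus K.$$
A path in $X\setminus K$ can pass from one formula to the other only through a point with $t\in\{0,1\}$, where the formulas agree. Thus $\operatorname{Lip}_U(v)\le2\pi/D$ and $\|[Q,v]\|<\frac12$. As $|v|=1$ on $U$, the operator $QvQ$ is invertible on $\operatorname{ran}Q$.

Let $u$ be the angle function about the midpoint of $[a,b]$, normalised so that $u(a)=1$ and $\operatorname{Im}u>0$ on the upper side of the geodesic. It is a phase of degree $\pm1$. Outside a compact set, $u$ and $v$ take values in a common closed quadrant. So $f_s=(1-s)v+su$ satisfies $|f_s|^2\ge\frac12$ there, for $0\le s\le1$.

The essential norm of $[Q,f_s]$ is at most $\frac12$. Hence, modulo compact operators,
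$$(Qf_sQ)^*(Qf_sQ)=Q|f_s|^2Q-Q\bar f_s(1-Q)f_sQ\ge\tfrac14Q,$$
and likewise with the factors reversed. Every $Qf_sQ$ is therefore Fredholm, and $\operatorname{Ind}(QuQ)=\operatorname{Ind}(QvQ)=0$. □

### 2.3 The exact criterion

**Theorem 4.** *For a non-empty open set $U\subsetneq X$, the following are equivalent.*

1. *$R(U)=D(U)=\infty$.*
2. *The spectrum of every local realisation on $U$ contains $[\theta,\infty)$.*
3. *Some energy in some gap $G_n$ belongs to the spectrum of every local realisation on $U$.*

*Proof.* (1)⇒(2). Compactly supported Weyl sequences for $H_\theta$ can be translated into $\{w>\rho\}$. So $\operatorname{spec}H_\theta\subset\operatorname{spec}H$.

Suppose $E\in G_n\setminus\operatorname{spec}H$, and let $Q=1_{(-\infty,E)}(H)$. There is a single $\varphi\in C_0(\mathbb R)$ with $Q=\varphi(H)$ and $P_n=\varphi(H_\theta)$. Lemmas 2.2 and 2.3, applied at the centre of a large ball, give $|\nu(Q)|=n$. This contradicts Proposition 2.4.

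(2)⇒(3) is trivial.

(3)⇒(1). Fix $E\in G_n$. If $R(U)<\infty$, condition (L1) is vacuous for large $\rho$. The Dirichlet operator plus a large constant is then a local realisation whose spectrum omits $E$.

Suppose instead that $D(U)<\infty$, and put $L=D(U)+1$. Let $S$ be a segment or a closed ball. No connected subset of $X\setminus U$ crosses the annulus $\{\frac13\le\operatorname{dist}(\cdot,S)\le L-\frac13\}$. By the standard separation theorem of plane topology [New], some Jordan curve $c_S\subset U$ surrounds $S$ within distance $L$ of it. This has two consequences.

- *Every ball $\bar B_L(x)$ meets an unbounded component of $U$.* The curves $c_{[x,y]}$ show that it meets components of arbitrarily large diameter. Those of diameter greater than $4L$ all meet $c_{\bar B_L(x)}$, so they coincide.
- *Two points $x,y$ in unbounded components are joined by a path in $U$ of diameter at most $d(x,y)+2L$.* Follow paths from $x$ and $y$ towards infinity until they reach $c_{[x,y]}$, and connect them along that curve.

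So there is a unique unbounded component $U_0$, and it contains $\{w>L\}$.

Take a maximal $(2L+2)$-separated set $\{x_j\}\subset X$, with Voronoi cells $C_j$. Each $C_j\cap U_0$ has non-empty interior. Choose unitaries $L^2(C_j)\to L^2(C_j\cap U_0)$, equal to the identity when $C_j\subset U_0$. Let $J:L^2(X)\to L^2(U_0)$ be their direct sum. Define $H$ to be $JH_\theta J^*$ on $L^2(U_0)$, and the Dirichlet operator plus a large constant on $L^2(U\setminus U_0)$. Then $E\notin\operatorname{spec}H$, and (L1) and (L3) hold.

For (L2), let $\operatorname{Lip}_U(f)\le1$ and pick $y_j\in U_0\cap\bar B_L(x_j)$. These points are $2$-separated. By the second consequence above, $f|_{\{y_j\}}$ extends to a bounded $C$-Lipschitz function $\tilde f$ on $X$, and $\|J^*fJ-\tilde f\|\le C$. Hence $\|[T_\theta,J^*fJ]\|\le C$, which gives (L2) for large $M$. □

**Remark 2.5.** If $X\setminus U$ contains arbitrarily large balls, (L2) is needed in (1)⇒(2) only for Lipschitz functions on $X$. Indeed, $v$ can be replaced by $(1-\zeta_r)u_o$ with $B_{2r}(o)\cap U=\emptyset$. This weaker condition follows from finite propagation speed, so the more general boundary conditions of [LT1] are also covered.

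### 2.4 Simply connected domains

**Proposition 2.6.** *If $U$ is simply connected and $R=R(U)<\infty$, the Dirichlet operator with $V=0$ is bounded below by a constant strictly larger than $\theta$.*

For bounded Euclidean domains, quantitative bounds of this type are given in [EKP].

*Proof.* We have $\|\nabla\psi\|^2-\theta\|\psi\|^2=\|\mathcal D\psi\|^2$ for a Cauchy–Riemann operator $\mathcal D$ [LT1, Proposition 2.1]. Suppose that $\psi_j\in C_c^\infty(U)$ are unit vectors with $\epsilon_j=\|\mathcal D\psi_j\|\to0$. Averaging over the centre, we find balls $B$ of radius $R+2$, depending on $j$, such that
$$\|\psi_j\|_{H^1(B)}^2+\epsilon_j^{-2}\|\mathcal D\psi_j\|_{L^2(B)}^2\le C\|\psi_j\|_{L^2(B)}^2\neq0.$$
Translate to a fixed ball and normalise. A subsequence converges weakly in $H^1(B)$ and strongly in $L^2(B)$ to some $\psi\ne0$ with $\mathcal D\psi=0$. Such a $\psi$ is a nowhere vanishing smooth multiple of a holomorphic function, so its zeros are isolated.

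All components of $X\setminus U$ are unbounded. Hence each $\psi_j$ has a zero on every concentric circle of radius between $R+1$ and $R+2$. By Fubini's theorem and Fatou's lemma, on almost every such circle a further subsequence is bounded in $H^1$ and converges uniformly to $\psi$. So $\psi$ has a zero on almost every such circle, a contradiction. □

*Proof of Theorem 1.* The first assertion is a case of Theorem 4. The second follows from the first, Proposition 2.6, and the bound $H_\theta\ge\theta$, which passes to the Dirichlet operator. □

## 3. The rate of gap-filling

*Proof of Theorem 2.* Let $H=H_{\theta,U}$, $B_R(o)\subset U$ and $u=u_o$. For $E\in I$, suppose that $\delta=\min(1,\operatorname{dist}(E,\operatorname{spec}H))$ is positive, and put $Q=1_{(-\infty,E)}(H)$.

Choose a compact interval $I'\subset G_n$ containing $I$ in its interior, and $0<\kappa<\kappa_{I'}$. On $\mathbb H$, choose them so that $2\kappa>\beta$. Let $F=1_{I'}(H)$, and let $h$ be the restriction of $H$ to $\operatorname{ran}F$.

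We first show that
$$\|[h,FuF]\|\le C\varepsilon(R).\tag{7}$$
The part $\zeta_1u$ of $u$ contributes at most $C\|1_{B_2(o)}F\|^2\le C\varepsilon(R)$, by Lemma 1.2. For $(1-\zeta_1)u$, use (2). On the annulus $j\le r<j+1$, its differential is $O(\varepsilon(j+1))$, and $w\ge R-j-1$. Lemma 1.2 bounds the total contribution by
$$C\varepsilon(R)+C\sum_{0\le j\le R}\varepsilon(j+1)e^{-2\kappa(R-j)}\le C\varepsilon(R).$$
This proves (7).

The operator $F[Q,u]F$ consists of the two off-diagonal blocks of $FuF$ with respect to $Q$. So (1) and (7) give
$$\|F[Q,u]F\|\le C\varepsilon(R)/\delta.\tag{8}$$

Fix $\varphi\in C_0(\mathbb R)$ with values in $[0,1]$, equal to $1$ on $[-M,\min I]$ and to $0$ on $[\max I,\infty)$. Fix also $g\in C_c(I')$ equal to $1$ on $I$. Then $\varphi(H_\theta)=P_n$ and $g(H_\theta)=0$. The operator $S=Q-\varphi(H)$ satisfies $S=Sg(H)=g(H)S$ and $\|S\|\le1$. Therefore
$$[S,u]=F[Q,u]F-F[\varphi(H),u]F+S[g(H),u](1-F)+(1-F)[g(H),u]S.$$

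The last two terms tend to zero as $R\to\infty$, by Lemma 2.3. So does the second, since its norm is at most
$$\|[\varphi(H),(1-\zeta_{R/4})u]\|+2\|\zeta_{R/4}F\|.$$
These limits are uniform in $U$, $E$ and $\delta$. Using (8), and Lemma 2.3 for $\varphi$, we obtain
$$\|[Q,u]-[P_n,u]\|\le o(1)+C\varepsilon(R)/\delta.$$

By Lemma 2.2, $\nu(Q)\ne0$ if $R\ge r_0$ and $\delta>C\varepsilon(R)$. By (5) and Proposition 2.4, $\nu(Q)=0$ if $\delta>C/D$. Hence $\delta\le C(\varepsilon(R)+1/D)$. Increasing $r_0$ makes this bound less than $1$, which completes the proof. □

**Proposition 3.1.** *Consider Dirichlet conditions with $V=0$. For a ball of radius $R\ge1$, some $E\in I$ has distance at least $c/R$ from the spectrum on $\mathbb E$, and at least $ce^{-R}$ on $\mathbb H$. For the complement of a segment of length $D\ge1$, some $E\in I$ has distance at least $c/D$. Here $c=c(X,\theta,I)>0$.*

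*Proof.* Let $F=1_I(H_{\theta,U})$. By Lemma 1.2 there is $r_1$, independent of $U$, with $\|1_{\{w\ge r_1\}}F\|\le\frac12$. The diamagnetic inequality and domain monotonicity bound the diagonal of the Dirichlet heat kernel at time $1$ by a constant. Thus
$$\tfrac34\operatorname{Tr}F\le\operatorname{Tr}(F1_{\{w<r_1\}}F)\le C\operatorname{area}(U\cap\{w<r_1\}).$$
In the three cases this area is $O(R)$, $O(e^R)$ and $O(D)$. Take $E$ to be the midpoint of a longest subinterval of $I$ free of eigenvalues. □

**Remark 3.2.** On $\mathbb H$, for energies in $[\theta^2,\theta^2+\frac14)$, Theorem 2 gives only exponents $\beta<2\kappa_I$. We have not determined the optimal exponent in this window.

## 4. Absolutely continuous edge spectrum

### 4.1 Widening channels

We use the theorem of Asch, Bourget and Joye [ABJ, Theorem 2.1], as in [BW, DSZ, BY]. Let $W$ be unitary and $\Lambda$ a projection, with $[W,\Lambda]$ of trace class and $|\operatorname{Ind}(\Lambda W\Lambda)|=n$. Then $W$ is a trace-class perturbation of a unitary having the bilateral shift of multiplicity $n$ as a direct summand. By the Birman–Krein theorem, $W$ has absolutely continuous multiplicity at least $n$ almost everywhere on the circle.

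*Proof of Theorem 3(a).* Let $H=H_{\theta,U}$ and $F=1_I(H)$. Choose a smooth $\varphi$, equal to $1$ below $I$ and $0$ above $I$, with $\varphi'<0$ in the interior of $I$. Put
$$A=\varphi(H),\qquad W=e^{2\pi iA},\qquad\text{so that }W-1=(W-1)F.$$
The map $e^{2\pi i\varphi}$ is a diffeomorphism from the interior of $I$ onto the circle minus $\{1\}$. So it suffices to find a projection $\Lambda$ as above.

*Step 1: the cut.* Since $w\circ\gamma$ is Lipschitz, the hypothesis implies $w(\gamma(t))\to\infty$. In particular, $\gamma$ is proper. Let $K$ be an unbounded component of $X\setminus U$. Replace an initial part of $\gamma$ by a shortest segment from $K$ to $\gamma$. The new curve is simple and meets $K$ only at its starting point. Its first segment may leave $U$, which is harmless.

Since $K$ is connected and unbounded, closed curves in $X\setminus K$ have winding number zero about $\gamma(0)$. They therefore have intersection number zero with $\gamma$. So the left and right sides of $\gamma$ lie in different components of $X\setminus(K\cup\gamma)$. Let $\Omega$ be the component on the left, and put $\Lambda=1_{\Omega\cap U}$.

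Define $s=\operatorname{dist}(\cdot,\gamma)$ on $\Omega$, and $s=-\operatorname{dist}(\cdot,\gamma)$ elsewhere. This function is locally $1$-Lipschitz on $U$. With $\tau(t)=\min(1,\max(0,t+\frac12))$, define on $U$
$$\chi_0=\tau(s),\qquad\chi=\tau\big(s/\sqrt{1+w}\big).$$

*Step 2: $[W,\Lambda]$ is of trace class.* Let $B\subset B'$ be concentric balls of radii $r$ and $r+1$, with $r\le5$. Let $\eta$ be a cutoff equal to $1$ on $B$ and supported in $B'$. By (4), the map $\eta F:L^2\to H^1$ factors boundedly through $(1_{B'}F,\,1_{B'}F\cdot HF)$.

The restriction map from the form domain to $L^2(B\cap U)$ has singular values $O(j^{-1/2})$, so it belongs to the Schatten class of order $3$. For Dirichlet conditions this follows by extension by zero, and for Neumann conditions from our covering assumption. In Schatten norms, we obtain
$$\|1_B\nabla F\|_p\le C\|1_{B'}F\|_p,\qquad\|1_BF\|_{p'}\le C\|1_{B'}F\|_p,\qquad\tfrac1{p'}=\tfrac1p+\tfrac13.$$
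The constants are uniform over balls $B'\subset U$. Iterating from $p=\infty$ gives
$$\|1_{B_2(\gamma(j))}F\|_1+\|1_{B_2(\gamma(j))}\nabla F\|_1\le C\|1_{B_6(\gamma(j))}F\|.$$
The right side is summable over $j\in\mathbb N$, by the hypothesis and Lemma 1.2 with a slightly larger $\kappa$.

The functions $d\chi_0$ and $\chi_0-\Lambda$ are supported in the union of the balls $B_2(\gamma(j))$. Hence $[W,\chi_0-\Lambda]$ is of trace class, and so is $[T,\chi_0]F$, by (3).

Write $W-1=g(T)$ with $g\in C_c^\infty(\mathbb R)$. The Fourier representation of $g$ and the formula
$$[e^{itT},\chi_0]F=i\int_0^te^{i(t-t')T}[T,\chi_0]Fe^{it'T}\,dt'$$
show that $[W,\chi_0]F$ is of trace class. Applying this to $W^*$ and taking adjoints gives the same for $F[W,\chi_0]$. Finally, $(1-F)[W,\chi_0](1-F)=0$.

*Step 3: the index.* Let $\mathcal N=\{x:\operatorname{dist}(x,\gamma)\le\sqrt{1+w(x)}\}$. Each set $\mathcal N\cap\{w\le r\}$ is bounded, because $w\to\infty$ along $\gamma$. Lemmas 1.1 and 1.2 therefore show that $F1_{\mathcal N}$ and $(A-P_n)1_{\mathcal N}$ are compact.

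The functions $\chi-\Lambda$, $\chi-\chi^2$ and $d\chi$ are supported in $\mathcal N$, and $|d\chi|\le C(1+w)^{-1/2}$. So $d\chi\to0$ at infinity. Splitting $\chi$ with $\zeta_r$ and using Lemma 1.1(a), we see that $[A,\chi]$ is compact. The product $(A-A^2)(\chi-\chi^2)$ is compact as well.

In the Calkin algebra, $A$ and $\chi$ are thus commuting self-adjoint elements with joint spectrum in the boundary of the square $[0,1]^2$. On that boundary, the functions
$$1+b(e^{2\pi ia}-1)\qquad\text{and}\qquad1+a(e^{2\pi ib}-1)$$
are unimodular, with winding numbers $\pm1$. Put $f=e^{2\pi i\chi}$, extended by $1$ outside $U$. Homotopy invariance gives
$$|\operatorname{Ind}(1+\chi(W-1))|=|\operatorname{Ind}(1+A(f-1))|.$$
Modulo compact operators, we may replace $\chi$ by $\Lambda$ on the left and $A$ by $P_n$ on the right. Hence $|\operatorname{Ind}(\Lambda W\Lambda)|=|\operatorname{Ind}(P_nfP_n)|$.

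The function $f=e^{2\pi i(\chi-\Lambda)}$ is a phase. On a large circle transverse to $\gamma$, the function $\chi-\Lambda$ is continuous except for a unit jump at each crossing with $\gamma$. The sign of the jump is that of the crossing. The algebraic number of crossings is $\pm1$, so $|\deg f|=1$. Lemmas 2.1 and 2.2 give $|\operatorname{Ind}(\Lambda W\Lambda)|=n$. □

### 4.2 Domains containing a half-plane

Use Cartesian coordinates $(x,r)$ on $\mathbb E$, and upper half-plane coordinates $(x,y=e^r)$ on $\mathbb H$. Put $D_x=-i\partial_x$. In a Landau gauge, and after absorbing the area density, $H_\theta$ acts on $L^2(dx\,dr)$ as
$$-\partial_r^2+(D_x+\theta r)^2\quad\text{on }\mathbb E,\qquad-\partial_r^2+\tfrac14+(e^rD_x-\theta)^2\quad\text{on }\mathbb H.\tag{9}$$

*Proof of Theorem 3(b).* A geodesic ray perpendicular to the edge of the half-plane satisfies the hypothesis of (a) for every $I$. So the closed set $\operatorname{spec}_{\rm ac}(H_{\theta,U})$ contains the closures of all the gaps. Only the hyperbolic continuum remains.

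After an isometry, $\{w>\rho\}$ contains $\{|x|<1,\ r<0\}$. Let $\eta(r)$ be smooth, equal to $1$ for $r<-2$ and $0$ for $r>-1$. Put $H_0=-\partial_r^2+\frac14+\theta^2$. Consider $\psi=a(x)b(r)$ with $a\in C_c^\infty(-1,1)$ and $\hat b\in C_c^\infty(-\infty,0)$.

The packet $e^{-itH_0}\psi$ moves towards $r=-\infty$, where the coefficients of $H_{\theta,U}\eta-\eta H_0$ decay exponentially. By non-stationary phase, $\|(H_{\theta,U}\eta-\eta H_0)e^{-itH_0}\psi\|$ is integrable over $t>0$. Cook's method shows that $\lim_{t\to\infty}e^{itH_{\theta,U}}\eta e^{-itH_0}$ exists on the closed span of these vectors, and is an intertwining isometry there. On this span, $H_0$ has absolutely continuous spectrum $[\frac14+\theta^2,\infty)$. □

### 4.3 Slowly widening channels

To prove Theorem 3(c), we first open a small gap in a wide strip by coupling its two edges. We then place many such barriers in a row, in the spirit of Simon and Spencer [SS]. Fix $I\subset G_1$.

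**Lemma 4.1.** *There is $C_1\ge1$ such that the following holds for all large $k$, with $N=e^{C_1k^\alpha}$. For each $E\in I$ there is a potential $V$ on the strip $\{|r|<k\}$, supported in $\{r\le1-k\}$ and with $|V|\le1$, such that the Dirichlet operator on the strip has no spectrum within $N^{-10}$ of $E$.*

*Proof.* Fourier transform (9) in $x$, with dual variable $p$. On $\mathbb H$, the fibres with $p\le0$ are bounded below by $\frac14+\theta^2$. For the other fibres, write $p=\theta a$ on $\mathbb E$ and $p=e^a$ on $\mathbb H$. With $s=r+a$, the fibre becomes the Dirichlet operator
$$-\partial_s^2+\mathcal V(s)\ \text{ on }(a-k,a+k),\qquad\mathcal V(s)=\theta^2s^2\ \text{ or }\ \tfrac14+(e^s-\theta)^2.$$

On the whole line, this harmonic or Morse operator has the simple eigenvalue $\theta$ and no other spectrum below $\sup G_1$. By min-max, only the lowest Dirichlet eigenvalue $e(a)$ can lie in $G_1$. If $\phi_a>0$ is its normalised eigenfunction, then
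$$e'(a)=\phi_a'(a-k)^2-\phi_a'(a+k)^2.$$

Choose a compact interval $I'\subset G_1$ containing $I$ in its interior. Choose $s_0$ so that $\mathcal V\ge\max I'+c$ for $|s|\ge s_0$, with $c>0$, and so that the lowest Dirichlet eigenvalue on $(-s_0,s_0)$ is below $\min I'$.

If $e(a)\in I'$, one endpoint of $(a-k,a+k)$ lies in $[-s_0,s_0]$. Beyond $\pm s_0$, the function $\phi_a$ is convex and decays exponentially, uniformly in $k$. Its derivative at the far endpoint therefore tends to zero as $k\to\infty$. Its derivative at the near endpoint is bounded above and away from zero, by normalisation and Gronwall's inequality. Thus, for large $k$,
$$e(a)\in I'\quad\Longrightarrow\quad|a|\le k+s_0\ \text{ and }\ c\le\operatorname{sgn}(a)\,e'(a)\le C.$$
Also $e(0)<\min I'$, while $e(a)>\max I'$ for large $|a|$.

Now regard $e$ as a function of $p$. There are exactly two solutions $p_1<p_2$ of $e(p)=E$, with $p_2-p_1\ge1$. For $C_1$ large and $|\xi|\le1/N$, the numbers $d_j(\xi)=e(p_j+\xi)-E$ satisfy
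$$d_1(\xi)d_2(\xi)\le0,\qquad|\xi|/N\le|d_j(\xi)|\le N|\xi|.$$
All the remaining fibre spectrum is at distance at least $N^{-2}$ from $E$.

We next bound the overlap of the two eigenfunctions near $r=-k$. If $a>0$, this is the near endpoint, so $\phi_a'(a-k)\ge c$. If $a<0$, then $|\mathcal V|\le Ck^{2\alpha-2}$ on the whole interval, and Gronwall's inequality gives $\phi_a'(a-k)\ge e^{-Ck^\alpha}$. In both cases, Sturm comparison gives $\phi_a(a-k+t)\ge ct\,\phi_a'(a-k)$ for $0\le t\le c$. After increasing $C_1$, and writing the eigenfunctions in the variable $r$, we get
$$b(\xi):=\int_{-k}^{1-k}\phi_{p_1+\xi}\,\phi_{p_2+\xi}\,dr\ge1/N.$$

Let $\epsilon=N^{-6}$ and $V=2\epsilon\cos((p_2-p_1)x)\,1_{(-k,1-k)}(r)$. Let $\Pi$ project onto the lowest band over the two windows $|p-p_j|\le1/N$. Write $H$ for the strip operator including $V$. The compression of $H-E$ to $\operatorname{ran}\Pi$ is the direct integral of the matrices
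$$\begin{pmatrix}d_1(\xi)&\epsilon b(\xi)\\ \epsilon b(\xi)&d_2(\xi)\end{pmatrix}.$$
Their determinants have modulus at least $\xi^2/N^2+\epsilon^2b^2$, and their norms are at most $N|\xi|+\epsilon b$. So their singular values are at least $\epsilon b/(2N^2)\ge\frac12N^{-9}$.

The compression of $H-E$ to $\ker\Pi$ has an inverse of norm at most $2N^2$. The correction in the Schur complement is therefore at most $8\epsilon^2N^2=8N^{-10}$. Hence $H-E$ is invertible, and the same estimates apply after shifting $E$ by at most $N^{-10}$. □

*Proof of Theorem 3(c).* The first assertion holds as soon as $\kappa_IC^\alpha>1$.

For the example, let $k$ run through all large integers, and put $N=e^{C_1k^\alpha}$ and $L=N^{50}$. At stage $k$, partition $I$ into at most $N^{11}$ intervals $J$ of length at most $N^{-10}$. For each $J$, take a block of the strip $\{|r|\le k\}$ of length $L$ in $x$. Equip it with the potential that Lemma 4.1 assigns to the midpoint of $J$.

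Place the blocks consecutively along $x\ge0$, in order of increasing $k$, and let $U$ be the interior of their union. It is simply connected. The potentials combine to a boundary potential; let $H$ be the resulting Dirichlet operator. The line $r=0$ has unit speed in $x$. On its part in stage $k$, we have $x\le N^{62}$ and, for large $k$, $w\ge k-1$. Thus $w\ge c(\log x)^{1/\alpha}$ along this line.

Fix a block of stage $k$, with interval $J$, and put $F_J=1_J(H)$. Choose cutoffs $\eta(x)$ and $\tilde\eta(x)$ varying on the scale $L$, as follows.

- $\eta$ equals $1$ to the left of the middle fifth of the block, and $0$ to the right of it.
- $\tilde\eta$ is supported inside the block and equals $1$ on its middle third.

Their gradients and Laplacians on $U$ are $O(N/L)$. Apply (1) to $\tilde\eta F_J$, comparing $H$ with the gapped strip operator. This gives $\|\tilde\eta F_J\|\le CN^{11}/L$. By (4),
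$$\|[H_\theta,\eta]F_J\|\le CN^{12}/L^2.$$

Let $H_k$ be the Dirichlet operator, with the same potential, on the union of the stages up to $k$. By the heat kernel bound used in Proposition 3.1, it has at most $CN^{13}L$ eigenvalues below $\max I+1$. Let $Z_k$ be the set of points of $I$ within $L^{-3/2}$ of $\operatorname{spec}H_k$. Its Lebesgue measure is $O(N^{13}L^{-1/2})$, which tends to zero.

Applying (1) once more, now comparing $H$ with $H_k$, gives
$$\|\eta\,1_{J\setminus Z_k}(H)\|\le CN^{12}L^{-1/2}.$$
If $\psi$ has bounded support, then $\eta\psi=\psi$ for every block of a sufficiently late stage. Summing over $J$, we obtain
$$\|1_{I\setminus Z_k}(H)\psi\|\le CN^{23}L^{-1/2}\|\psi\|\longrightarrow0.$$
The spectral measure of $\psi$ on $I$ thus concentrates on sets of arbitrarily small Lebesgue measure, so it is singular. Such vectors $\psi$ are dense in $L^2(U)$. □

**Remark 4.2.** In this example both $U$ and its complement contain arbitrarily large balls, and $I$ is filled by spectrum that is entirely singular. This answers the Landau analogue of the question in [DSZ]. We have not determined the critical constant in Theorem 3(c), nor whether the example can be made with $V=0$.
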